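\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{fact}[theorem]{\indent\sc Fact}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The packing problem for holomorphic curves]{The sharp exponential rate in the packing problem for holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
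\maketitle

\begin{abstract}
The holomorphic capacity $\rho(\C P^n)$ is the supremum of the mean energies of $1$-Lipschitz entire curves in $\C P^n$. Tsukamoto proved that it is less than $1$ and tends to $1$. We show that
$1-\rho(\C P^n)=\exp(-\pi n/\sqrt3+O(\log n))$.
The constant $\pi/\sqrt3$ comes from the hexagonal circle packing. We also give an explicit upper bound in every dimension, and we improve the estimate $\rho(\C P^1)\le 1-10^{-100}$ to $\rho(\C P^1)<2/3$.
\end{abstract}

\section{Main results}

\subsection{Introduction}
An entire curve with bounded derivative cannot spread its energy evenly over the plane if its target is a projective space. M.~Tsukamoto [T1] measured this obstruction by a number $\rho(\C P^n)$, and he called its determination a \textit{packing problem} by analogy with sphere packing. The same number later turned out to determine the mean dimension of the space of Brody curves [MT], [T3].

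In this paper we show that the analogy is quantitative. The linear programming method of Cohn and Elkies [CE], designed for sphere packings, also gives upper bounds for $\rho(\C P^n)$. Theta functions of the hexagonal lattice give lower bounds, and the two have the same exponential rate as $n\to\infty$. For $n=1$ we get a much better upper bound by a different method, which compares a meromorphic function with $z^2$.

\subsection{Packing density and holomorphic capacity}
We use the conventions of [T1]. Let $f=[F_0:\cdots:F_n]:\C\to\C P^n$ be a holomorphic map, where the $F_j$ are entire functions without common zeros. The norm of its differential in the Fubini--Study metric is given by
\begin{equation}\label{eq:df}
|df|^2=\frac1{4\pi}\Delta\log|F|^2,\qquad |F|^2:=\sum_{j=0}^n|F_j|^2 .
\end{equation}
We call $f$ a \textit{Brody curve} if $|df|\le1$ everywhere. Write $D(R)=\{|z|<R\}$. Integrals are taken with respect to Lebesgue measure, and over $\C$ when no domain is shown. The \textit{packing density} and the \textit{holomorphic capacity} are
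\[
\rho(f):=\limsup_{R\to\infty}\frac1{\pi R^2}\int_{D(R)}|df|^2,\qquad
\rho(\C P^n):=\sup_{f\text{ Brody}}\rho(f).
\]

The main results of [T1] on these numbers are
\[
0<\rho(\C P^n)<1,\qquad \rho(\C P^1)\le1-10^{-100},\qquad \lim_{n\to\infty}\rho(\C P^n)=1 .
\]
An equianharmonic elliptic function gives the lower bound [T2]
\begin{equation}\label{eq:known}
\rho(\C P^1)\ge\frac{2\pi}{\sqrt3}\left(\int_1^\infty\frac{dx}{\sqrt{x^3-1}}\right)^{-2}=0.61501\ldots.
\end{equation}
These are the estimates recorded in the later papers [MT] and [T4]. We know of no earlier improvement of the bound $1-10^{-100}$, no explicit upper bound for $n\ge2$, and no determination of the rate of convergence.

Our first theorem is effective in every dimension.

\begin{theorem}\label{thm:explicit}
For every $n\ge1$,
\[
\rho(\C P^n)\le1-10^{-5}(n+2)^{-6}e^{-2(n+2)} .
\]
\end{theorem}

For the projective line we can come close to \eqref{eq:known}.

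\begin{theorem}\label{thm:line}
$\rho(\C P^1)<2/3$.
\end{theorem}

The third theorem determines $1-\rho(\C P^n)$ up to a power of $n$.

\begin{theorem}\label{thm:rate}
There is an absolute constant $c>0$ such that, for every $n\ge1$,
\[
c\,(n+1)^{-6}e^{-\pi(n+1)/\sqrt3}\le1-\rho(\C P^n)\le27\,(n+1)\,e^{-\pi(n+1)/\sqrt3}.
\]
In particular,
\[
\lim_{n\to\infty}\frac1n\log\bigl(1-\rho(\C P^n)\bigr)=-\frac{\pi}{\sqrt3}.
\]
\end{theorem}

The left inequality uses the sharp Cohn--Elkies function of the plane, which was recently constructed by a computer-assisted argument in the preprint [O]. We state that result as Fact \ref{fact:magic}. Theorems \ref{thm:explicit} and \ref{thm:line} do not depend on it.

\begin{remark}
We do not determine any value of $\rho(\C P^n)$ exactly. In particular, we have not been able to decide whether equality holds in \eqref{eq:known}. The correct power of $n$ in Theorem \ref{thm:rate} also remains open.
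\end{remark}

\subsection{Applications to elliptic curves and mean dimension}
For a lattice $\Lambda\subset\C$ and a holomorphic map $f:\C/\Lambda\to\C P^n$, we have $\deg f=\int_{\C/\Lambda}|df|^2$. Set
\[
\gamma_n:=\inf\frac{\|df\|_\infty^2\,\mathrm{vol}(\C/\Lambda)}{\deg f},
\]
where the infimum runs over all $\Lambda$ and all non-constant $f$. Lifting $f$ to $\C$ and rescaling it to a Brody curve gives the gap theorem of [T1]:
\begin{equation}\label{eq:gap}
\gamma_n\ge1/\rho(\C P^n).
\end{equation}
Theorems \ref{thm:line} and \ref{thm:rate}, together with Proposition \ref{prop:theta} below, give the size of this gap.

\begin{corollary}
We have $\gamma_1>3/2$ and $\gamma_n=1+\exp(-\pi n/\sqrt3+O(\log n))$.
\end{corollary}

By [T3], the mean dimension $d_n$ of the space of Brody curves in $\C P^n$ equals $2(n+1)\rho(\C P^n)$. The density in [T3] involves a supremum over the centers of the disks. This makes no difference here, since our upper bounds are uniform in the center and the lower bounds come from periodic curves.

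\begin{corollary}
We have $2.46<d_1<8/3$ and
\[
d_n=2(n+1)-\exp(-\pi n/\sqrt3+O(\log n)).
\]
\end{corollary}

\subsection{Organization of the paper}
Section 2 derives an upper bound for $\rho(\C P^n)$ from any Cohn--Elkies function and proves Theorem \ref{thm:explicit}. Section 3 treats theta functions and completes the proof of Theorem \ref{thm:rate}. Section 4 proves Theorem \ref{thm:line} and can be read on its own.

Sections 2 and 4 both use the following consequence of Fubini's theorem. If a continuous function $h\ge0$ has mean at least $\delta$ on every disk of radius $r$, then
\begin{equation}\label{eq:average}
\int_{D(R)}h\ge\delta\,\pi(R-r)^2,\qquad(R>r).
\end{equation}

\section{Holomorphic capacity and circle packing}
In this section we prove the general upper bound, Theorem \ref{thm:LP}. A curve of density very close to $1$ yields $n+1$ entire functions whose weighted square sum is very close to a wide Gaussian. A Fourier inequality limits how good such an approximation can be. Throughout the section,
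\[
N:=n+1,\qquad K:=n+2 .
\]

\subsection{Review of the Fock space}
Let $\mathcal F$ be the Hilbert space of entire functions of finite norm for the inner product $\ip\phi\psi=\int\phi\bar\psi\,e^{-\pi|z|^2}$. For $w\in\C$ put
\[
(T_w\psi)(z):=e^{\pi\bar wz-\pi|w|^2/2}\,\psi(z-w).
\]
We need two standard facts.

\begin{fact}[{[F, Chapter 1]}]\label{fact:fock}
The operators $T_w$ are unitary on $\mathcal F$, and
\[
T_\xi^{-1}T_wT_\xi=e^{2\pi i\im(\bar w\xi)}T_w,\qquad
\ip\psi{T_w1}=\psi(w)e^{-\pi|w|^2/2}.
\]
For $\phi,\phi',\psi,\psi'\in\mathcal F$, the function $w\mapsto\ip{T_w\phi}{\phi'}$ is square integrable, and Moyal's identity holds:
\[
\int\ip{T_w\phi}{\phi'}\,\overline{\ip{T_w\psi}{\psi'}}\,dw=\ip\phi\psi\,\overline{\ip{\phi'}{\psi'}} .
\]
\end{fact}

\begin{fact}[{[H, Section 4.4]}]\label{fact:dbar}
For $h\in C_c^\infty(\C)$, the equation $\partial U/\partial\bar z=h$ has a solution with
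\[
\int|U|^2e^{-\pi|z|^2}\le\frac2\pi\int|h|^2e^{-\pi|z|^2}.
\]
\end{fact}

We define the Fourier transform by
\[
\widehat h(\xi):=\int h(w)\,e^{2\pi i\im(\bar w\xi)}\,dw .
\]
This is the usual transform followed by a rotation, so it agrees with the usual one on radial functions.

The next lemma is the only place where the dimension of the target enters. It is a continuous version of the inequality between the two quantum weight enumerators of Shor and Laflamme [SL]. In the theory of bosonic codes, inequalities of this kind have been combined with Cohn--Elkies functions by Burchards [Bu].

\begin{lemma}\label{lem:rank}
For $\psi_0,\dots,\psi_n\in\mathcal F$, set
\[
b(z):=\sum_j|\psi_j(z)|^2e^{-\pi|z|^2},\qquad A(w):=\sum_j\ip{T_w\psi_j}{\psi_j}.
\]
Then
\[
\overline{A(\xi)}=e^{\pi|\xi|^2/2}\,\widehat b(\xi),\qquad
\widehat{|A|^2}(\xi)\ge\frac1N|A(\xi)|^2 .
\]
\end{lemma}

\begin{proof}
Apply Moyal's identity with $T_\xi\phi,T_\xi\phi'$ in place of $\phi,\phi'$. By the commutation relation,
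\[
\int e^{2\pi i\im(\bar w\xi)}\ip{T_w\phi}{\phi'}\,\overline{\ip{T_w\psi}{\psi'}}\,dw
=\ip{T_\xi\phi}\psi\,\overline{\ip{T_\xi\phi'}{\psi'}} .
\]
Take $\phi=\psi=1$ and $\phi'=\psi'=\psi_j$, and sum over $j$. This gives the first formula. Next take $\phi=\phi'=\psi_j$ and $\psi=\psi'=\psi_k$, and sum over $j,k$. Then
\[
\widehat{|A|^2}(\xi)=\sum_{j,k}|\ip{T_\xi\psi_j}{\psi_k}|^2
\ge\sum_j|\ip{T_\xi\psi_j}{\psi_j}|^2\ge\frac1N|A(\xi)|^2 .
\qedhere
\]
\end{proof}

\subsection{Cohn--Elkies functions}
\begin{definition}
Let $0<V\le1\le B$. A \textit{Cohn--Elkies function of type $(V,B)$} is a real radial Schwartz function $m$ on $\C$ such that
\begin{gather*}
m(0)=1,\qquad m(w)\le0\quad(|w|\ge1),\\
\widehat m(0)=V,\qquad \widehat m(\xi)\ge V\max(0,\,1-B|\xi|^2)\quad(\xi\in\C).
\end{gather*}
\end{definition}

Since $\widehat m\ge0$, we have $m\le m(0)=1$. Note also that if $m$ is a radial Schwartz function with $\widehat m\ge0$ and $\widehat m(0)=V$, then the last condition holds for some $B$, by Taylor's theorem. By [CE], such a function shows that a packing of disks of diameter $1$ needs area at least $V$ per disk. Hence $V\le\sqrt3/2$.

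\begin{example}\label{ex:gauss}
Let $m(w)=(1-|w|^2)e^{-2|w|^2}$. Then
\[
\widehat m(\xi)=\frac\pi4(1+x)e^{-x},\qquad x=\frac{\pi^2|\xi|^2}2 .
\]
Since $(1+x)e^{-x}\ge1-x/e\ge1-2|\xi|^2$, this function has type $(\pi/4,2)$.
\end{example}

\begin{fact}[{[O, Theorem 1.1]}]\label{fact:magic}
There is a real radial Schwartz function $h$ on $\mathbb R^2$ with $\widehat h(0)=1$, $h(0)=2/\sqrt3$, $\widehat h\ge0$ everywhere, and $h(w)\le0$ for $|w|\ge1$.
\end{fact}

Thus $(\sqrt3/2)h$ has type $(\sqrt3/2,B)$ for some $B$.

From now on we fix a Cohn--Elkies function $m$ of type $(V,B)$ and set
\begin{equation}\label{eq:parameters}
\tau:=\frac V{BK^2},\qquad
\alpha:=\frac\tau{30}\,e^{-\pi K/(2V)},\qquad
L:=\log\frac1\alpha,\qquad
\delta:=\frac{\alpha\tau}{12L^2}.
\end{equation}
Since $K\ge3$, we have $\tau\le1/9$ and $L>10$.

\begin{theorem}\label{thm:LP}
$\rho(\C P^n)\le1-\delta$.
\end{theorem}

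We first prove the obstruction to approximating the Gaussian
\[
b_0(z):=e^{-\pi\tau|z|^2}.
\]

\begin{proposition}\label{prop:obstruction}
For any $\psi_0,\dots,\psi_n\in\mathcal F$, the function $b$ of Lemma \ref{lem:rank} satisfies
\[
\|b-b_0\|_{L^1}\ge\frac14\,e^{-\pi K/(2V)}=\frac{15\alpha}{2\tau}.
\]
\end{proposition}

\begin{proof}
Put $\ell:=\sqrt{K/V}$, $m_\ell(w):=m(w/\ell)$ and $\eta(w):=\min(1,\sqrt B\,\ell|w|)$. Then
\[
\widehat{m_\ell}(\xi)=\ell^2\widehat m(\ell\xi)\ge K(1-\eta(\xi)^2)\ge0 .
\]
In this proof $\|\cdot\|$ is the norm of $L^2(D(\ell))$. We have $m_\ell\le1$ on $D(\ell)$ and $m_\ell\le0$ outside. Parseval's formula and Lemma \ref{lem:rank} therefore give
\[
\|A\|^2\ge\int m_\ell|A|^2=\int\widehat{m_\ell}\,\widehat{|A|^2}
\ge\frac KN\bigl(\|A\|^2-\|\eta A\|^2\bigr).
\]
Since $K-N=1$, this means
\begin{equation}\label{eq:spread}
\|A\|\le\sqrt K\,\|\eta A\| .
\end{equation}

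The Gaussian violates \eqref{eq:spread} by a definite margin. Indeed, set
\[
A_0(w):=e^{\pi|w|^2/2}\,\widehat{b_0}(w)=\frac1\tau\exp\Bigl(-\frac{\pi(2-\tau)}{2\tau}|w|^2\Bigr).
\]
Using $\tau\le1/9$ and $KB\ell^2=1/\tau$, we get
\begin{gather*}
\|A_0\|^2=\frac{1-e^{-\pi(2-\tau)\ell^2/\tau}}{\tau(2-\tau)}\ge\frac4{9\tau},\\
K\|\eta A_0\|^2\le\frac1\tau\int|w|^2A_0^2=\frac1{\pi\tau(2-\tau)^2}\le\frac1{9\tau}.
\end{gather*}
By \eqref{eq:spread}, the triangle inequality and $\eta\le1$,
\[
\frac2{3\sqrt\tau}-\|A-A_0\|\le\frac1{3\sqrt\tau}+\sqrt K\,\|A-A_0\| .
\]
As $K\tau\le1/K\le1/3$, it follows that
\[
\|A-A_0\|\ge\frac1{6\sqrt{K\tau}}>\frac14 .
\]
On the other hand, Lemma \ref{lem:rank} gives
$|A-A_0|(w)\le e^{\pi|w|^2/2}\|b-b_0\|_{L^1}$, and $\int_{D(\ell)}e^{\pi|w|^2}<e^{\pi\ell^2}$. Hence
$\|A-A_0\|\le e^{\pi\ell^2/2}\|b-b_0\|_{L^1}$, which proves the claim.
\end{proof}

\subsection{Proof of the upper bound}
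Define $R>1$ by $\pi\tau(R-1)^2=2L$. Then $R-1>7$, and
\begin{equation}\label{eq:R}
\pi R^2\le\frac{3L}\tau,\qquad \int_{|z|>R-1}b_0=\frac{\alpha^2}\tau .
\end{equation}

\begin{proposition}\label{prop:local}
Let $f:\C\to\C P^n$ be holomorphic with $|df|^2\le1-\tau$, and put $\varepsilon:=1-\tau-|df|^2$. Then
\[
\int_{D(R)}\varepsilon>\delta\,\pi R^2 .
\]
\end{proposition}

\begin{proof}
Assume that $\int_{D(R)}\varepsilon\le\delta\pi R^2$. We will construct functions that contradict Proposition \ref{prop:obstruction}.

First we normalize the homogeneous coordinates of $f$. For $z\in D(R)$ let
\[
g(z):=2\int_{D(R)}\log\left|\frac{R^2-\bar\zeta z}{R(z-\zeta)}\right|\,\varepsilon(\zeta)\,d\zeta .
\]
Then $g\ge0$ and $\Delta g=-4\pi\varepsilon$. The kernel is at most $\log(2R/|z-\zeta|)$, and $0\le\varepsilon\le1$. The integral of this majorant against $\varepsilon$ is largest when all the mass fills a disk centered at $z$. Therefore
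\[
g\le2\int_{D(R\sqrt\delta)}\log\frac{2R}{|\zeta|}\,d\zeta
=\pi R^2\delta\log\frac{4e}\delta\le\frac\alpha{4L}\log\frac{4e}\delta .
\]
Since $\tau>\alpha$ and $L>10$, we have
\[
\log(4e/\delta)=L+\log(1/\tau)+\log(48eL^2)<4L .
\]
Thus $0\le g\le\alpha$.

By \eqref{eq:df}, the function $\log|F|^2-\pi(1-\tau)|z|^2-g$ is harmonic on $D(R)$. After multiplying $F$ by a nowhere vanishing holomorphic function on $D(R)$, we may assume that
\begin{equation}\label{eq:normal}
|F|^2e^{-\pi|z|^2}=b_0\,e^g\quad\text{on }D(R).
\end{equation}

Next we replace the $F_j$ by elements of $\mathcal F$. Choose $\chi\in C_c^\infty(D(R))$ with $0\le\chi\le1$, $\chi=1$ on $D(R-1)$ and $|\partial\chi/\partial\bar z|\le1$. Use Fact \ref{fact:dbar} to solve $\partial U_j/\partial\bar z=F_j\,\partial\chi/\partial\bar z$. By \eqref{eq:R} and \eqref{eq:normal},
\[
\int|U|^2e^{-\pi|z|^2}\le\frac2\pi\,e^\alpha\,\frac{\alpha^2}\tau\le\frac{\alpha^2}\tau .
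\]
The functions $\psi_j:=\chi F_j-U_j$ belong to $\mathcal F$. The corresponding function $b$ satisfies
\[
|\sqrt b-\sqrt{b_0}|\le|U|e^{-\pi|z|^2/2}+|\chi e^{g/2}-1|\sqrt{b_0}.
\]
The factor $|\chi e^{g/2}-1|$ is at most $\alpha$ on $D(R-1)$ and at most $1$ elsewhere. Using $\int b_0=1/\tau$ and \eqref{eq:R}, we obtain
$\|\sqrt b-\sqrt{b_0}\|_{L^2}\le3\alpha/\sqrt\tau$. The Cauchy--Schwarz inequality now gives
\[
\|b-b_0\|_{L^1}\le\frac{3\alpha}{\sqrt\tau}\cdot\frac{2+3\alpha}{\sqrt\tau}<\frac{7\alpha}\tau .
\]
This contradicts Proposition \ref{prop:obstruction}.
\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{thm:LP}]
Let $f$ be a Brody curve and $a\in\C$. Apply Proposition \ref{prop:local} to $z\mapsto f(a+\sqrt{1-\tau}\,z)$. It shows that $1-|df|^2$ has mean greater than $\delta$ on the disk with center $a$ and radius $\sqrt{1-\tau}\,R$. By \eqref{eq:average}, $\rho(f)\le1-\delta$.
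\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{thm:explicit}]
For the function of Example \ref{ex:gauss}, the parameters \eqref{eq:parameters} are
\[
\tau=\frac\pi{8K^2},\qquad \alpha=\frac{\pi e^{-2K}}{240K^2},\qquad
L=2K+\log\frac{240K^2}\pi\le5K .
\]
Hence
\[
\delta\ge\frac{\pi^2}{1920\cdot300}K^{-6}e^{-2K}>10^{-5}K^{-6}e^{-2K}.
\qedhere
\]
\end{proof}

\section{Holomorphic capacity and theta functions}
In this section we finish the proof of Theorem \ref{thm:rate}. Theta functions were already used in [T1] to show that $\rho(\C P^n)\to1$. To get the best rate we take the hexagonal lattice, and we replace the Riemann sum argument of [T1] by Poisson summation.

Put $N=n+1$, $t=\sqrt3/2$, $\zeta=1/2+it$ and $\Lambda=\Z\oplus\Z\zeta$. For $0\le j\le n$ define
\[
\theta_j(z):=\sum_{k\equiv j\ (\mathrm{mod}\ N)}\exp\bigl(\pi i\zeta k^2/N+2\pi ikz\bigr).
\]
These entire functions satisfy
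\[
\theta_j(z+1)=\theta_j(z),\qquad \theta_j(z+\zeta)=e^{-\pi iN\zeta-2\pi iNz}\theta_j(z).
\]
We write $z=x+iy$, $\kappa=\pi N/\sqrt3$, and $Q(p,q)=|p\zeta+q|^2=p^2+pq+q^2$. The following identity is classical, and we include its short proof.

\begin{lemma}\label{lem:poisson}
We have $\sum_j|\theta_j(z)|^2=\sqrt{N/(2t)}\;e^{2\pi Ny^2/t}\,\beta(z)$, where
\[
\beta(z):=\sum_{p,q\in\Z}(-1)^{Npq}\,e^{-\kappa Q(p,q)}
\exp\Bigl(\frac{2\pi iN}t\im\bigl((p\zeta+q)\bar z\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
The left side is a sum over pairs $k\equiv k'$ modulo $N$. Write $k=\nu+Np/2$ and $k'=\nu-Np/2$. The sum becomes
\[
\sum_{p\in\Z}e^{-\pi tNp^2/2+2\pi iNpx}\sum_{\nu\in\Z+Np/2}e^{-2\pi t\nu^2/N-4\pi\nu y+\pi ip\nu}.
\]
By Poisson summation, the inner sum equals
\[
\sqrt{\frac N{2t}}\;e^{2\pi Ny^2/t}\sum_{q\in\Z}(-1)^{Npq}
\exp\Bigl(-\frac{\pi N}{2t}\Bigl(\frac p2+q\Bigr)^2-\frac{2\pi iN}t\Bigl(\frac p2+q\Bigr)y\Bigr).
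\]
Since $\pi N/(2t)=\kappa$, the formula follows.
\end{proof}

\begin{proposition}\label{prop:theta}
The map $\varphi=[\theta_0:\cdots:\theta_n]:\C/\Lambda\to\C P^n$ is well defined and has degree $N$. It satisfies
\[
\frac{\|d\varphi\|_\infty^2\,\mathrm{vol}(\C/\Lambda)}{\deg\varphi}\le1+27Ne^{-\kappa}.
\]
\end{proposition}

\begin{proof}
Put $v:=e^{-\kappa}$. Since $N\ge2$, we have $v<0.027$. The form $Q$ takes the value $1$ six times and omits the value $2$. It takes a value $k\ge3$ at most $6k$ times, because $|p|\le2\sqrt{k/3}$ and each $p$ allows at most two $q$. Hence
\[
S:=\sum_{p,q}Qe^{-\kappa Q}\le6v+6\sum_{k\ge3}k^2v^k\le6v+\frac{54v^3}{1-2v}\le6.05\,v<0.17 .
\]
It follows that $\beta\ge1-S>0.83$, so the $\theta_j$ have no common zero. By \eqref{eq:df} and Lemma \ref{lem:poisson},
\[
|d\varphi|^2=\frac Nt+\frac1{4\pi}\Delta\log\beta .
\]
The function $\beta$ is $\Lambda$-periodic and $\mathrm{vol}(\C/\Lambda)=t$, so $\deg\varphi=N$. Termwise differentiation gives $|\Delta\beta|/(4\pi)\le(N/t)\,2\kappa S$. Since $\Delta\log\beta\le\Delta\beta/\beta$, we conclude that
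\[
|d\varphi|^2\le\frac Nt\Bigl(1+\frac{2\kappa S}{0.83}\Bigr)\le\frac Nt\,(1+27Nv).
\qedhere
\]
\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{thm:rate}]
By \eqref{eq:gap} and Proposition \ref{prop:theta},
\[
\rho(\C P^n)\ge(1+27Ne^{-\kappa})^{-1}\ge1-27Ne^{-\kappa}.
\]
This is the right inequality. For the left one, apply Theorem \ref{thm:LP} to the function supplied by Fact \ref{fact:magic}. Here $V=\sqrt3/2$ and $B$ is an absolute constant. Thus, with $K=n+2$ and absolute implied constants,
\[
\tau\asymp K^{-2},\qquad \alpha\asymp K^{-2}e^{-\pi K/\sqrt3},\qquad L\asymp K .
\]
Hence $\delta\asymp K^{-6}e^{-\pi K/\sqrt3}$, as required.
\end{proof}

\section{An explicit upper bound for $\rho(\C P^1)$}
In this section we prove Theorem \ref{thm:line}. After a dilation of the plane by the factor $\sqrt\pi$, we may replace $|df|$ by the spherical derivative
\[
\lambda:=\frac{|f'|}{1+|f|^2}.
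\]
Let $\mathcal B$ be the set of holomorphic maps $f:\C\to\C\cup\{\infty\}$ with $\lambda\le1$. It is compact in the topology of locally uniform convergence. It is also invariant under rigid motions of the plane and rotations of the sphere. We must bound the mean of $\lambda^2$ for $f\in\mathcal B$.

\subsection{A sharp gradient estimate}
On the set $\{\lambda>0\}$, the function $u:=\log\lambda$ satisfies Liouville's equation
\begin{equation}\label{eq:liouville}
\Delta u=-4e^{2u}.
\end{equation}
Set
\[
\mu:=\frac1{1+|f|^2}\left|f''-\frac{2\bar f\,f'^2}{1+|f|^2}\right| .
\]
Where $\lambda>0$ we have $\mu=|\nabla\lambda|$. So $\mu$ is unchanged by rotations of the sphere, and this defines it at the poles as well. Both $\lambda$ and $\mu$ are continuous functions of $(f,z)\in\mathcal B\times\C$.

Our model is $f_0(z):=\frac4{3\sqrt3}z^2$. In terms of $s=2|z|/\sqrt3$, it has
\begin{equation}\label{eq:model}
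\lambda=\frac{4s}{3+s^4},\qquad \mu=\frac{8\sqrt3\,|1-s^4|}{(3+s^4)^2}.
\end{equation}
As $s$ runs over $[0,1]$, $\lambda$ increases from $0$ to $1$. On this range we define $\Phi$ by $\mu=\Phi(\lambda)$. The function $\Phi$ is continuous and strictly decreasing on $[0,1]$, and smooth on $(0,1)$. Its end values are $\Phi(0)=8/(3\sqrt3)$ and $\Phi(1)=0$.

Comparison with a double branch point goes back to the work of Ahlfors [A] and Bonk [Bo] on Bloch's constant.

\begin{lemma}\label{lem:critical}
If $f\in\mathcal B$ and $\lambda(z_0)=0$, then $\mu(z_0)\le\Phi(0)$. Equality holds only if $f$ equals $f_0$ up to a motion of the plane and a rotation of the sphere.
\end{lemma}

\begin{proof}
We may assume that $f$ is non-constant, $z_0=0$ and $f(0)=f'(0)=0$. Then $\mu(0)=|f''(0)|$. Let $r$ be the largest radius such that $|f|\le1/\sqrt3$ on $D(r)$. On this disk $|f'|\le1+|f|^2\le4/3$. By Schwarz's lemma,
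\[
|f'(z)|\le\frac{4|z|}{3r},\qquad |f''(0)|\le\frac4{3r}.
\]
Integrating the first inequality to a boundary point where $|f|=1/\sqrt3$, we get $1/\sqrt3\le2r/3$. Thus $r\ge\sqrt3/2$ and $|f''(0)|\le\Phi(0)$. If equality holds, then $f'$ is linear by the equality case of Schwarz's lemma, and $f$ is a unimodular multiple of $f_0$.
\end{proof}

The next proof follows the method of Modica [Mo] and Caffarelli--Garofalo--Seg\`ala [CGS] for gradient bounds of entire solutions. We use the radial solution \eqref{eq:model} in place of a one-dimensional one.

\begin{proposition}\label{prop:gradient}
Every $f\in\mathcal B$ satisfies $\mu\le\Phi(\lambda)$ on $\C$.
\end{proposition}

\begin{proof}
For $M\ge1$ put $\Phi_M(\lambda):=M^2\Phi(\lambda/M)$. The function $f_0(Mz)$ satisfies $\mu=\Phi_M(\lambda)$ for $|z|\le\sqrt3/(2M)$. Since $\mathcal B$ is compact and translation invariant, there is a least $M\ge1$ such that $\mu\le\Phi_M(\lambda)$ on $\mathcal B\times\C$.

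Suppose $M>1$. By compactness and the minimality of $M$, there is $f\in\mathcal B$ for which the closed set
\[
Z:=\{z\in\C:\mu(z)=\Phi_M(\lambda(z))\}
\]
is non-empty. On $Z$ we have $\mu\ge\Phi_M(1)>0$. We also have $\lambda>0$ on $Z$, by Lemma \ref{lem:critical} and $\Phi_M(0)>\Phi(0)$.

We claim that $Z$ is open. Define a smooth function $h$ on $(-\infty,\log M)$ by $2e^{h(u)}=e^{-u}\Phi_M(e^u)$. Near a point of $Z$ the derivative $p:=u_z$ does not vanish, and we set
\[
P:=\log|p|^2-2h(u)=2\log\frac\mu{\Phi_M(\lambda)} .
\]
Then $P\le0$, with equality exactly on $Z$. Equation \eqref{eq:liouville} reads $p_{\bar z}=-e^{2u}$. Hence
\begin{gather*}
P_z=\frac{p_z}p-\frac{e^{2u}}{\bar p}-2h'p,\\
P_{z\bar z}=-4e^{2u}+2e^{2u}\re\frac{p_z}{p^2}+2h'e^{2u}-2h''|p|^2 .
\end{gather*}
Eliminating $p_z$ and using $|p|^2=e^{2h+P}$, we obtain
\begin{equation}\label{eq:P}
P_{z\bar z}-2e^{2u}\re\frac{P_z}p=G(u,P),
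\end{equation}
where
\[
G(u,P):=(6h'-4)e^{2u}+2e^{4u-2h-P}-2h''e^{2h+P}.
\]

The same computation applies to $f_0(Mz)$ on $0<|z|<\sqrt3/(2M)$. There $P\equiv0$, and $u$ takes every value below $\log M$. Therefore $G(u,0)=0$ for all $u<\log M$. So for our $f$ the right side of \eqref{eq:P} is a continuous function times $P$. Thus $P\le0$ solves a linear homogeneous elliptic equation and vanishes at an interior point. By the strong maximum principle, $P$ vanishes near that point. (The sign of the zeroth order coefficient is irrelevant, because the maximum is $0$.) This proves the claim.

Hence $Z=\C$. Then $\lambda$ is smooth and bounded, and $|\nabla\lambda|\ge\Phi_M(1)>0$ everywhere. This is impossible: at a maximum point of $\lambda-\epsilon\sqrt{1+|z|^2}$ we have $|\nabla\lambda|\le\epsilon$, for any $\epsilon>0$. We conclude that $M=1$.
\end{proof}

\begin{lemma}\label{lem:strict}
No $f\in\mathcal B$ satisfies $\mu=\Phi(\lambda)$ on the whole plane.
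\end{lemma}

\begin{proof}
Suppose that $f$ does. By \eqref{eq:liouville}, $\inf\lambda<1$. Replacing $f$ by a limit of its translates, we may assume that $\lambda$ attains its infimum at $0$. Then $\mu(0)=\Phi(\lambda(0))>0$. The gradient of $\lambda$ would vanish at a positive minimum, so $\lambda(0)=0$. By Lemma \ref{lem:critical}, $f$ is the model $f_0$ up to symmetries. But for $f_0$ both $\lambda$ and $\mu$ tend to $0$ at infinity, while $\Phi(0)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:line}}
We integrate the gradient estimate by means of a suitable vector field. Write $\lambda=4s/(3+s^4)$ with $0\le s\le1$, and define functions of $\lambda\in[0,1]$ by
\[
\Theta(\lambda):=\frac{s^2(3-s^2)}{12(1+s^2)},\qquad
W(\lambda):=\frac{(3+s^2)(3+s^4)^3}{288(1+s^2)^3}.
\]
The function $W$ is continuous and positive. We have
\[
\frac{d\Theta}{ds}=\frac{s(1-s^2)(3+s^2)}{6(1+s^2)^2},\qquad
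\frac{d\lambda}{ds}=\frac{12(1-s^4)}{(3+s^4)^2}.
\]
So $\Theta$ is of class $C^1$ on $[0,1]$, with $\Theta'(\lambda)=\lambda W(\lambda)$. From \eqref{eq:model},
\begin{equation}\label{eq:identity}
W\Phi^2+(1-4\Theta)\lambda^2
=\frac{2(3+s^2)(1-s^2)^2+16s^2}{3(1+s^2)(3+s^4)}=\frac23,
\end{equation}
and, for $\lambda>0$,
\begin{equation}\label{eq:bounded}
\frac{\Theta\Phi}\lambda=\frac{\sqrt3}6\,s(1-s^2)\,\frac{3-s^2}{3+s^4}\le\frac19 .
\end{equation}
For $f\in\mathcal B$ put
\[
E:=W(\lambda)\bigl(\Phi(\lambda)^2-\mu^2\bigr).
\]
This function is continuous on $\mathcal B\times\C$, and $E\ge0$ by Proposition \ref{prop:gradient}.

\begin{proposition}\label{prop:disk}
For every $f\in\mathcal B$ and $R>0$,
\[
\int_{D(R)}(\lambda^2+E)\le\frac23\,\pi R^2+\frac{2\pi R}9 .
\]
\end{proposition}

\begin{proof}
If $f$ is constant, then $\lambda^2+E=2/3$ by \eqref{eq:identity}. Otherwise the zeros of $\lambda$ are isolated. Away from them, $Y:=\Theta(\lambda)\nabla u$ is a $C^1$ vector field. By \eqref{eq:liouville} and \eqref{eq:identity},
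\[
\operatorname{div}Y=W\mu^2-4\Theta\lambda^2=\frac23-\lambda^2-E .
\]
Proposition \ref{prop:gradient} and \eqref{eq:bounded} give $|Y|=\Theta\mu/\lambda\le1/9$. Apply the divergence theorem to $D(R)$ with small disks around the zeros of $\lambda$ removed. Since $Y$ is bounded, the flux through the small circles tends to $0$ with their radii. The flux through $|z|=R$ is at most $2\pi R/9$ in absolute value.
\end{proof}

\begin{proof}[\indent\sc Proof of Theorem \ref{thm:line}]
The sets $\{f\in\mathcal B:\int_{D(r)}E>0\}$ are open and increase with $r$. By Lemma \ref{lem:strict} they cover $\mathcal B$. Since $\mathcal B$ is compact and translation invariant, there are $r>0$ and $c_0>0$ such that, for every $f\in\mathcal B$, the mean of $E$ on every disk of radius $r$ is at least $c_0$. By \eqref{eq:average} and Proposition \ref{prop:disk},
\[
\limsup_{R\to\infty}\frac1{\pi R^2}\int_{D(R)}\lambda^2\le\frac23-c_0
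\]
for all $f\in\mathcal B$. Therefore $\rho(\C P^1)\le2/3-c_0<2/3$.
\end{proof}

\end{document}
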